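\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\bE{\mathbb{E}}\def\bP{\mathbb{P}}\def\bR{\mathbb{R}}\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cY{\mathcal{Y}}\def\cZ{\mathcal{Z}}
\def\oZ{\overline{Z}}\def\oG{\overline{G}}\def\fh{\mathfrak{h}}
\def\QQ{\mathbf{Q}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\begin{document}

\title{Functional central limit theorems for the narrow wedge KPZ equation
on growing time intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the integral over $[0,N]$ of the centered solution of the
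KPZ equation with narrow wedge initial data. We couple this process with a
Brownian motion on the whole time axis, with an error of order at most
$N^{1/2}T^{2/3}$ on $[0,T]$. For fixed $T$, this extends the functional
central limit theorem of Balan, Chen and Wang to time zero, gives it a rate,
and leads to convergence in every H\"older space of order less than $1/2$. We
then let $T$ grow with $N$. The Brownian limit holds if and only if
$T=o((\log N)^3)$. At that scale an independent Gaussian process appears, with
a covariance given by the KPZ fixed point. It dominates until $T$ reaches the
order $N^{3/2}$, where Gaussian behaviour ends. The main step is a bound,
uniform in time, on the effect of resampling one block of the noise.
\end{abstract}

\noindent{\em MSC 2020:} Primary 60H15; Secondary 60F17, 60K35, 60H07

\vspace{1mm}

\noindent{\em Keywords:} KPZ equation, narrow wedge initial data, functional
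central limit theorem, strong approximation, KPZ fixed point, directed polymer

\section{Introduction}

At a fixed time, the Kardar--Parisi--Zhang (KPZ) equation has Gaussian
fluctuations after averaging over a long interval. At a fixed point and a
large time, it has Tracy--Widom fluctuations. In this article we describe the
passage from the first regime to the second for narrow wedge initial data.

Let $\xi$ be a space-time white noise and $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$.
The narrow wedge solution of the KPZ equation is $h=\log Z$, where $Z$ is the
mild solution of the stochastic heat equation (SHE)
\[
 \partial_tZ=\tfrac12\partial_x^2Z+Z\xi,\qquad Z(0,\cdot)=\delta_0 .
\]
For $N\ge2$ and $t>0$ we set
\[
 S_N(t)=\int_0^N\big(h(t,x)-\bE[h(t,x)]\big)\ud x,\qquad
 X_N(t)=\frac{S_N(t)}{\sqrt{N\log N}},
\]
and $S_N(0)=X_N(0)=0$. Throughout, $B$ is a standard Brownian motion.

The study of such averages by Malliavin calculus began with \cite{HNV}, for the
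SHE with flat initial data. The flat KPZ equation was treated in \cite{CKNP23},
and averages of the SHE at times growing with $N$ in \cite{KY}. The
normalization $\sqrt{N\log N}$ was found in \cite{CKNP22}, for the field
$\oZ(t,x)=Z(t,x)/p_t(x)$. Gu and Pu \cite{GP} proved that
$\Cov(h(t,x),h(t,0))\sim t/x$ as $x\to\infty$, and that $X_N$ converges to
$\sqrt2B$ in finite-dimensional distributions. Balan, Chen and Wang \cite{BCW}
then showed that $X_N$ is locally H\"older continuous of any order less than
$1/4$, and that it converges in $C[\varepsilon,T]$ for fixed $0<\varepsilon<T$.
They left the interval $[0,T]$ open.

At large times, $h$ converges after rescaling to the narrow wedge KPZ fixed
point $\fh(t,x)=\mathcal L(0,0;t,x)$, where $\mathcal L$ is the directed
landscape \cite{DOV,QS,Vir,Wu}. For fixed $t$, the process $\fh(t,\cdot)$ has
the law of $x\mapsto t^{1/3}\cA_2(t^{-2/3}x)-x^2/t$, where $\cA_2$ is the
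Airy$_2$ process. Pu \cite{Pu} proved a central limit theorem for the averages
of $\cA_2$, with the usual normalization $\sqrt N$. Chen and Pu \cite{CP}
obtained finite-dimensional convergence in time for the flat fixed point. In
these results time has already been sent to infinity. Gu and Pu \cite{GP}
point out that the limits in space and time do not commute, and suggest
studying a joint limit.

\medskip

Our first result is an approximation which holds for all $N$ and $T$.

\begin{theorem}\label{T1}
For every $N\ge2$, the process $X_N$ is a.s.\ continuous on $[0,\infty)$, and
there is a standard Brownian motion $B_N$, given by \eqref{BN} below, such that
for all $p\ge1$ and $T\ge1$,
\begin{equation}\label{coupling}
 \Big\|\sup_{0\le t\le T}\big|X_N(t)-\sqrt2B_N(t)\big|\Big\|_p
 \le C_p\,\frac{T^{2/3}}{\sqrt{\log N}} .
\end{equation}
For fixed $T$ and $\gamma\in(0,\frac12)$, the paths of $X_N$ belong to
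$C^\gamma[0,T]$, and $\|X_N-\sqrt2B_N\|_{C^\gamma[0,T]}\to0$ in $L^p(\Omega)$ as
$N\to\infty$. In particular, $X_N\dto\sqrt2B$ in $C^\gamma[0,T]$ and in $C[0,T]$.
\end{theorem}

The range of $\gamma$ cannot be enlarged, since $B$ is not
$\frac12$-H\"older continuous. The second result identifies the error in
\eqref{coupling} when $T$ is large, and shows that it has exactly the stated
order.

\begin{theorem}\label{T2}
Let $T=T_N\to\infty$ with $T/N^{3/2}\to0$. Then, in $C[0,1]^2$,
\[
 \left(\frac{B_N(T\,\cdot)}{\sqrt T},\
 \frac{S_N(T\,\cdot)-\sqrt{2N\log N}\,B_N(T\,\cdot)}{N^{1/2}T^{2/3}}\right)
 \dto (B,\cY).
\]
Here $\cY$ is a continuous centered Gaussian process, independent of $B$, with
$\cY(0)=0$ and
\begin{equation}\label{covY}
 \bE[\cY(t)\cY(t')]=2^{-1/3}(t\wedge t')\int_\bR
 \Cov\big(\fh(t,tv),\fh(t',0)\big)\ud v .
\end{equation}
In particular, $\bE[\cY(t)^2]=2^{-1/3}t^{4/3}\int_\bR\Cov(\cA_2(v),\cA_2(0))\ud v
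\in(0,\infty)$ for $t>0$.
\end{theorem}

Together, the two theorems determine every Gaussian regime with $T\ge1$.

\begin{corollary}\label{Cor}
Let $T=T_N\ge1$. The following statements hold as $N\to\infty$, with
convergence in $C[0,1]$ in {\rm(i)--(iii)}.
\begin{itemize}
\item[\rm(i)] $T^{-1/2}X_N(T\,\cdot)\dto\sqrt2B$ if and only if $T/(\log N)^3\to0$.
\item[\rm(ii)] If $T/(\log N)^3\to\lambda\in(0,\infty)$, then
 $T^{-1/2}X_N(T\,\cdot)\dto\sqrt2B+\lambda^{1/6}\cY$.
\item[\rm(iii)] If $T/(\log N)^3\to\infty$ and $T/N^{3/2}\to0$, then
 $N^{-1/2}T^{-2/3}S_N(T\,\cdot)\dto\cY$.
\item[\rm(iv)] If $\liminf T/N^{3/2}>0$, then no normalization of $S_N(T)$
 converges to a non-degenerate Gaussian law.
\end{itemize}
\end{corollary}

The arguments of \cite{GP,BCW} use moments of $\oZ$ of high order. These grow
exponentially in $t$, so a different method is needed for large $T$. We keep
the ray variable $u=x/t$ of \cite{BCW}, and cut space-time into blocks which
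have dyadic duration and lie between two rays. We show that resampling a block
at time $s$ changes the height by at most $s^{1/4}\vee s^{1/3}$, and
essentially only on an interval of rays of length $s^{-1/2}\vee s^{-1/3}$. Both
bounds are uniform in the time at which the height is observed. Each dyadic
scale $s$ therefore contributes at most $1\vee s^{1/3}$ to the variance per unit
length. The scales below $1$ produce the factor $\log N$ and are asymptotically
linear in the noise. Those above $1$ produce $T^{1/3}$. The two contributions
balance when $T$ is of order $(\log N)^3$.

Several ingredients come from earlier work. The dominance of the first Wiener
chaos at fixed time is due to \cite{GP}. We import the one-point tails of
\cite{CG1,CG2} and the spatial regularity of \cite{CGH}, and the first part of
Lemma \ref{early} adapts the composition argument of \cite{CGH}. Deducing
transversal fluctuations from free energy fluctuations, and summing changes of
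direction over dyadic scales, are classical ideas in first passage percolation
\cite{New}. Bounds for the continuum polymer on the scale of its total length
are in \cite{DZ}. Restricted partition functions are combined with the
Efron--Stein inequality in \cite{GGH}, for a different purpose, and moment
bounds through resampling go back at least to \cite{WBWu}.

Section \ref{S2} collects the results that we import. Theorem \ref{T1} is
proved in Section \ref{S3}, and Theorem \ref{T2} and Corollary \ref{Cor} in
Section \ref{S4}. Two auxiliary lemmas are given in Appendix \ref{SA}.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and take $p\ge2$ in the
proofs. The constant $C$ may change between lines. It may depend on the moment
exponents $p$ and $m$, but not on $N$, $T$ or any time or space variable,
unless we say so. We use the scales
\[
 a(s)=s^{1/4}\vee s^{1/3},\qquad w(s)=a(s)^2,\qquad
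 \ell(s)=\frac{w(s)}s,\qquad \kappa(s)=\frac{w(s)^2}{s}=1\vee a(s).
\]

\section{Preliminaries}\label{S2}

For a Borel set $\Lambda\subset(0,\infty)\times\bR$, let $\cF(\Lambda)$ be the
$\sigma$-field generated by the noise in $\Lambda$, and let
$\cF_s=\cF((0,s]\times\bR)$. If $F$ is a functional of $\xi$ and $\eta$ is
another white noise, then $F[\eta]$ is the same functional evaluated at $\eta$.

We use Kolmogorov's criterion in the following form. Suppose that
$\|Y(y)-Y(y')\|_p\le A(|y-y'|/l)^\beta$ on an interval of length $l$, with
$p\beta>1$. Then $Y$ has a continuous version, and
\begin{equation}\label{Kol}
 \big\|\sup_{y,y'}|Y(y)-Y(y')|\big\|_p\le C_{p,\beta}A .
\end{equation}

\subsection{Malliavin calculus and resampling}

For $F\in\mathbb D^{1,2}$, the Clark--Ocone formula \cite{Nua} reads
$F-\bE F=\iint\bE[D_{s,y}F|\cF_s]\,\xi(\ud s,\ud y)$. With the
Burkholder--Davis--Gundy (BDG) and Minkowski inequalities, it gives
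\begin{equation}\label{CO}
 \|F-\bE F\|_p^2\le C\int_0^\infty\!\!\int_\bR\|D_{s,y}F\|_p^2\,\ud y\,\ud s .
\end{equation}

Let $\xi^\Lambda$ be obtained from $\xi$ by replacing the noise in $\Lambda$
with an independent copy, and put $\Delta_\Lambda F=F-F[\xi^\Lambda]$. This
variable has a symmetric law. Its norm $\|\Delta_\Lambda F\|_p$ is subadditive
over disjoint sets $\Lambda$. By Jensen's inequality,
\begin{equation}\label{res}
 \|F-\bE[F|\cF(\Lambda^c)]\|_p\le\|\Delta_\Lambda F\|_p,\qquad
 \|\Delta_\Lambda\bE[F|\cF(\Sigma)]\|_p\le\|\Delta_\Lambda F\|_p .
\end{equation}
If $(\Lambda_i)_{i\ge1}$ is a partition of space-time, then
\begin{equation}\label{ES}
 \|F-\bE F\|_p^2\le C\sum_i\|\Delta_{\Lambda_i}F\|_p^2 .
\end{equation}
Indeed, the martingale $\bE[F|\cF(\Lambda_1\cup\dots\cup\Lambda_i)]$ has
increments $\bE[\Delta_{\Lambda_i}F|\cF(\Lambda_1\cup\dots\cup\Lambda_i)]$, and
the inequalities of Burkholder and Minkowski apply.

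\subsection{Green function of SHE}

Let $G(t,x;s,y)$ be the solution of the SHE started from $\delta_y$ at time $s$,
and let $\oG(t,x;s,y)=G(t,x;s,y)/p_{t-s}(x-y)$. The following facts are in
\cite[Theorem 2.2, Proposition 2.3, Lemmas 3.2 and 3.12]{AJRS}. The field $G$ is
continuous and strictly positive, and $G(t,\cdot\,;s,\cdot)$ depends only on the
noise between times $s$ and $t$. Its law is invariant under translations and
time reversal. In particular, $\oG(t,0;s,\cdot)$ has the law of
$\oZ(t-s,\cdot)$. We have $\bE\,\oG=1$, and for all $k\in\bR$ and $T>0$,
\begin{equation}\label{mom}
 \sup_{0\le s<t\le T}\ \sup_{x,y}\ \bE\big[\oG(t,x;s,y)^k\big]<\infty .
\end{equation}
Finally, $G$ satisfies the Chapman--Kolmogorov relation. In terms of
$q_s^{t,x}(y)=p_{s(t-s)/t}(y-sx/t)$, this relation and the mild equation give
\begin{align}
 \oZ(t,x)&=\int_\bR q_s^{t,x}(y)\,\oG(t,x;s,y)\,\oZ(s,y)\,\ud y,\qquad 0<s<t,\label{CK}\\
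 \oZ(t,x)&=1+\int_0^t\!\!\int_\bR q_r^{t,x}(y)\,\oZ(r,y)\,\xi(\ud r,\ud y).\label{mild}
\end{align}

We work with the height along rays,
\[
 H(t,u)=\log\oZ(t,tu).
\]
For a continuous function $\phi$, the sheared noise
$\xi^\phi(r,y)=\xi(r,y+\phi(r))$ is a white noise. For $\phi(r)=ur$,
\eqref{mild} and uniqueness give $H(t,u+v)=H(t,v)[\xi^\phi]$. Hence $H$ is
stationary in $u$, jointly for all $t$. By \cite[Section 2]{GP} and
\cite[Section 3.1]{BCW}, $H(t,u)\in\mathbb D^{1,2}$, and for $s<t$ its
derivative is
\begin{equation}\label{DH}
 \cD_t(u;s,y):=D_{s,y}H(t,u)
 =q_s^{t,tu}(y)\,\frac{\oG(t,tu;s,y)\,\oZ(s,y)}{\oZ(t,tu)}\ge0 .
\end{equation}
The Clark--Ocone formula and It\^o's isometry then imply
\begin{equation}\label{pos}
 \Cov\big(H(t,u),H(t',u')\big)\ge0 .
\end{equation}

\subsection{Estimates on the height}

We import three results about large times. First, by \cite{CG1,CG2} (see also
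\cite[Section 2]{CGH}), for $t\ge1$ and $\lambda>0$,
\[
 \bP\big(|h(t,0)+t/24|\ge\lambda t^{1/3}\big)\le Ce^{-c\lambda^{3/2}} .
\]
Second, by \cite[Theorem 1.3]{CGH}, for $t\ge1$, $\lambda>0$ and
$0<|x-x'|\le t^{2/3}$,
\[
 \bP\big(|\log\oZ(t,x)-\log\oZ(t,x')|\ge\lambda|x-x'|^{1/2}\big)\le Ce^{-c\lambda^{3/2}} .
\]
Third, by \cite[Theorem 1.6]{Wu}, as $T\to\infty$,
\begin{equation}\label{Wu}
 2^{1/3}T^{-1/3}\big(h(Tt,2^{1/3}T^{2/3}x)+Tt/24\big)\dto\fh(t,x),
\end{equation}
in the topology of locally uniform convergence on $(0,\infty)\times\bR$.

\begin{lemma}\label{height}
For all $t>0$ and $x,x'\in\bR$,
\begin{align}
 \|\log\oZ(t,x)+t/24\|_p&\le Ca(t),\label{one}\\
 \|\log\oZ(t,x)-\log\oZ(t,x')\|_p&\le C|x-x'|^{1/2}.\label{two}
\end{align}
Moreover, $\|\oZ(t,x)-1\|_p\le Ct^{1/4}$ for $t\le1$.
\end{lemma}

\begin{proof}
For $t\ge1$, use the two tail bounds, and use \eqref{one} to obtain \eqref{two}
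when $|x-x'|>t^{2/3}$. For $t\le1$, apply the BDG inequality to \eqref{mild},
using \eqref{mom}. We have $\iint(q_r^{t,x})^2\ud y\,\ud r=C\sqrt t$, and the
substitution $v=r/(t-r)$ gives
\[
 \int_0^t\!\!\int_\bR\big(q_r^{t,x}-q_r^{t,x'}\big)^2\ud y\,\ud r
 =\sqrt{\frac t\pi}\int_0^\infty\frac{1-e^{-v(x-x')^2/(4t)}}{\sqrt v\,(1+v)}\,\ud v
 \le|x-x'| .
\]
To pass to logarithms, use $|\log z-\log z'|\le|z-z'|(1/z+1/z')$ and \eqref{mom}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We begin by separating a Gaussian part of the height. Let
\[
 U(u)=\int_0^1\!\!\int_\bR p_r(y-ru)\,\xi(\ud r,\ud y),\qquad
 R(t,u)=H(t,u)-\bE[H(t,u)]-U(u).
\]
The shear $\phi(r)=ur$ acts on $U$ as it does on $H$. For $L\ge0$ and $t>0$, define
\begin{equation}\label{BN}
 W_N(L)=\int_{N^{-2}}^1\int_0^{rL}\frac1r\,\xi(\ud r,\ud y),\qquad
 B_N(t)=\frac{t\,W_N(N/t)}{\sqrt{2N\log N}} .
\end{equation}
Since $\bE[W_N(L)W_N(L')]=2(L\wedge L')\log N$, the process $B_N$ is a standard
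Brownian motion. It is $\cF_1$-measurable. The change of variable $x=tu$ gives
\begin{equation}\label{dec}
 S_N(t)=\sqrt{2N\log N}\,B_N(t)+V_N(t)+Y_N(t),
\end{equation}
where $B_N(0)=V_N(0)=Y_N(0)=0$ and
\[
 V_N(t)=t\Big(\int_0^{N/t}U(u)\,\ud u-W_N(N/t)\Big),\qquad
 Y_N(t)=t\int_0^{N/t}R(t,u)\,\ud u .
\]
We will prove that for $T\ge1$, $0\le t<t'\le T$, $\delta=t'-t$ and
$\alpha\in(0,\frac12)$,
\begin{align}
 \|V_N(t')-V_N(t)\|_p^2&\le CNT^{5/4}(\delta/T)^{3/4},\label{estV}\\
 \|Y_N(t')-Y_N(t)\|_p^2&\le CNT^{4/3}(\delta/T)^{1/8},\label{estY}\\
 \|X_N(t')-X_N(t)\|_p^2&\le C_{\alpha,T}\,\delta^{1/2+\alpha}.\label{estX}
\end{align}
These are Lemma \ref{gauss}, Proposition \ref{PY} and Proposition \ref{PX},
respectively.

They imply the theorem. By \eqref{Kol} with $p>16$, the process $V_N+Y_N$ has a
continuous version on $[0,T]$ whose supremum has $L^p$ norm at most
$CN^{1/2}T^{2/3}$. As $S_N$ is continuous on $(0,\infty)$, we obtain continuity
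at zero and \eqref{coupling}. By \eqref{estX} and the Kolmogorov--Chentsov
theorem, $\|X_N\|_{C^{\gamma'}[0,T]}$ has moments bounded uniformly in $N$ for
every $\gamma'<\frac12$. The same is true of $B_N$. The last assertions follow
from \eqref{coupling} and the inequality
$\|f\|_{C^\gamma}\le C_T\|f\|_\infty^{1-\gamma/\gamma'}\|f\|_{C^{\gamma'}}^{\gamma/\gamma'}$,
valid for $\gamma<\gamma'$.

\subsection{Changing the noise at early times}

\begin{lemma}\label{early}
Let $s,t>0$ and $u\in\bR$. Let $\eta$ be any white noise which agrees with $\xi$
after time $s$. Then
\begin{align}
 \|H(t,u)-H(t,u)[\eta]\|_p&\le Ca(s),\label{e1}\\
 \|R(t,u)-R(t,u)[\eta]\|_p&\le Cs^{1/2}(t\wedge1)^{-1/4}\qquad\text{if }s\le1.\label{e2}
\end{align}
Moreover, for $t'>t$,
\begin{equation}\label{e3}
 \|H(t',u)-H(t,u)+(t'-t)/24\|_p\le Ca(t'-t).
\end{equation}
\end{lemma}

\begin{proof}
By shearing, we may take $u=0$. If $s\ge t$, then \eqref{e1} follows from
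\eqref{one}. Let $s<t$ and $q=q_s^{t,0}$. By \eqref{CK},
\begin{equation}\label{comp}
 H(t,0)-\log\oG(t,0;s,0)+\frac s{24}=\log\int_\bR q(y)e^{\Theta(y)}\ud y,
\end{equation}
where
\[
 \Theta(y)=\log\oZ(s,y)+\frac s{24}+\log\oG(t,0;s,y)-\log\oG(t,0;s,0).
\]
Lemma \ref{height} gives $\|\Theta(0)\|_p\le Ca(s)$ and
$\|\Theta(y)-\Theta(y')\|_p\le C|y-y'|^{1/2}$. By \eqref{Kol}, the supremum of
$|\Theta|$ over $|y|\le2^kw(s)$ has $L^p$ norm at most $C2^{k/2}a(s)$. Summing
over $k\ge0$ with weights $2^{1-k}$, we obtain
\[
 \Theta^*:=\sup_y\frac{|\Theta(y)|}{1+|y|/w(s)},\qquad\|\Theta^*\|_p\le Ca(s).
\]
The density $q$ is centered Gaussian with variance at most $s\le w(s)^2$. A
standard normal variable $\zeta$ satisfies
$\log\bE e^{\lambda|\zeta|}\le\lambda+\lambda^2/2$ for $\lambda\ge0$. Together
with Jensen's inequality, this gives
\begin{equation}\label{sand}
 -2\Theta^*\le\int q\,\Theta\le\log\int qe^\Theta
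 \le2\Theta^*+\frac{s\,(\Theta^*)^2}{2w(s)^2}.
\end{equation}
Since $s/w(s)\le a(s)$, the $L^p$ norm of \eqref{comp} is at most $Ca(s)$. Now
$\oG(t,0;s,0)$ is the same for $\xi$ and $\eta$, which proves \eqref{e1}.
Reversing time in the bound on \eqref{comp} proves \eqref{e3}.

We turn to \eqref{e2}. If $t/2<s\le1$, then $H(t,0)$ and $U(0)$ each change by
at most $Cs^{1/4}\le Cs^{1/2}t^{-1/4}$ in $L^p$. Suppose that
$s\le1\wedge(t/2)$. We claim that
\[
 0\le\log\int qe^\Theta-\int q\,\Theta\le C(\Theta^*)^2 .
\]
If $\Theta^*>1$, this follows from \eqref{sand}. If $\Theta^*\le1$, the middle
expression is at most
$\int q(e^\Theta-1-\Theta)\le\int q\,\Theta^2e^{|\Theta|}\le C(\Theta^*)^2$.
Also, $|\log z-(z-1)|\le(z-1)^2/z$, and $\|\oZ(s,y)-1\|_{4p}\le Cs^{1/4}$. Hence,
up to a variable depending only on the noise after time $s$ and an error of
$L^p$ norm at most $Cs^{1/2}$, the variable $H(t,0)$ equals
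\[
 \int_\bR q(y)\big(\oZ(s,y)-1\big)\ud y=\bE[\oZ(t,0)|\cF_s]-1
 =\int_0^s\!\!\int_\bR q_r^{t,0}(y)\oZ(r,y)\,\xi(\ud r,\ud y).
\]
Here we used \eqref{CK} and \eqref{mild}. By the BDG inequality, replacing
$\oZ(r,y)$ by $1$ in the last integral costs
$C(\int_0^sr^{1/2}r^{-1/2}\ud r)^{1/2}=Cs^{1/2}$. For $r\le t/2$ we have
$\int(q_r^{t,0}-p_r)^2\ud y\le C(r/t)^2r^{-1/2}$. Thus, replacing $q_r^{t,0}$ by
$p_r$ costs $Cs^{1/4}(s/t)\le Cs^{1/2}t^{-1/4}$. The resulting integral differs
from $U(0)$ by a function of the noise after time $s$. This proves \eqref{e2}.
\end{proof}

\subsection{Localization}

Fix $t>0$, and let $\mathbf P$ be the law of a Brownian bridge $\omega$ on
$[0,t]$ from $0$ to $0$. For a bounded Borel function $f$ of the path, Lemma
\ref{poly} provides the partition function $\cZ(f)$ in which each path carries
the extra weight $f$. The map $\cZ$ is linear and positive, with
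$\cZ(1)=\oZ(t,0)$ and $\bE\,\cZ(f)=\int f\,\ud\mathbf P$. Define the annealed
polymer measure by
\[
 \QQ(A)=\bE\big[\cZ(1_A)/\cZ(1)\big].
\]
If $\mathbf P(A_n)\to0$, then $\cZ(1_{A_n})\to0$ in $L^1$, so $\QQ(A_n)\to0$.
Therefore $\QQ$ is a probability measure, absolutely continuous with respect
to $\mathbf P$.

\begin{lemma}\label{trans}
For $0<s\le t$, we have $\big\|\sup_{r\le s}|\omega_r|\big\|_{L^p(\QQ)}\le Cw(s)$.
\end{lemma}

\begin{proof}
Let $\phi$ be continuous and piecewise linear, vanishing at $0$ and on
$[s,\infty)$, with $\|\phi'\|_{L^2}=1$. For $\lambda>0$, let
$A=\{\int\phi'\ud\omega\ge\lambda\}$. Lemma \ref{poly}(c), applied to
$\lambda\phi$, gives
\[
 \cZ(1_A)/\cZ(1)\le\min\big\{1,e^{-\lambda^2/2+\Delta}\big\},\qquad
 \Delta=H(t,0)[\xi^{\lambda\phi}]-H(t,0).
\]
The noise $\xi^{\lambda\phi}$ agrees with $\xi$ after time $s$. By \eqref{e1}
and Markov's inequality, for every $m\ge2$,
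\[
 \QQ(A)\le e^{-\lambda^2/4}+\bP(\Delta>\lambda^2/4)\le C\big(\kappa(s)/\lambda^2\big)^m .
\]
The same holds for $-\phi$. By homogeneity, without the normalization of $\phi$,
\[
 \Big\|\int\phi'\ud\omega\Big\|_{L^p(\QQ)}\le C\kappa(s)^{1/2}\|\phi'\|_{L^2}.
\]
Take $\phi'=1_{[r,r']}-\frac{r'-r}s1_{[0,s]}$, where $0\le r<r'\le s$. We find
that the increments of $r\mapsto\omega_r-\frac rs\omega_s$ have norm at most
$C(\kappa(s)(r'-r))^{1/2}$. Since $\kappa(s)s=w(s)^2$, \eqref{Kol} yields
\begin{equation}\label{bridge}
 \Big\|\sup_{r\le s}\Big|\omega_r-\frac rs\,\omega_s\Big|\Big\|_{L^p(\QQ)}\le Cw(s).
\end{equation}
It remains to bound $\omega_s$. Put $s_k=(2^ks)\wedge t$. If $s_k<t$, then
\eqref{bridge}, with $s_{k+1}$ in place of $s$, gives
\[
 \Big\|\frac{\omega_{s_k}}{s_k}-\frac{\omega_{s_{k+1}}}{s_{k+1}}\Big\|_{L^p(\QQ)}
 \le C\ell(2^ks)\le C2^{-k/3}\ell(s).
\]
We sum over $k$ and use $\omega_t=0$ to get
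$\|\omega_s\|_{L^p(\QQ)}\le Cs\ell(s)=Cw(s)$.
\end{proof}

\begin{proposition}\label{far}
Let $s,t>0$, $u\in\bR$ and $K\ge1$. Let $\Lambda\subset(0,s]\times\bR$ be a
Borel set on which $|y-ru|\ge Kw(s)$. Then, for every $m\ge1$,
\[
 \|\Delta_\Lambda H(t,u)\|_p\le C\kappa(s)K^{-m}.
\]
\end{proposition}

\begin{proof}
We may take $u=0$. Let $A=\{\sup_{r\le s\wedge t}|\omega_r|\ge Kw(s)\}$ and
$\pi=\cZ(1_A)/\cZ(1)\in[0,1]$. Lemma \ref{trans} gives
$\bE\pi=\QQ(A)\le CK^{-2pm}$. Paths in $A^c$ do not meet $\Lambda$, so Lemma
\ref{poly}(b) implies
\[
 \cZ(1)[\xi^\Lambda]\ge\cZ(1_{A^c})[\xi^\Lambda]=\cZ(1_{A^c})=(1-\pi)\cZ(1).
\]
Thus $\Delta:=\Delta_\Lambda H(t,0)\le-\log(1-\pi)$, and so
$\Delta_+\le2\pi+|\Delta|1_{\{\pi>1/2\}}$. Since $\Delta$ is symmetric,
\[
 \|\Delta\|_p\le2\|\Delta_+\|_p\le4(\bE\pi)^{1/p}+2\|\Delta\|_{2p}(2\bE\pi)^{1/(2p)} .
\]
Finally, $\|\Delta\|_{2p}\le Ca(s)$ by \eqref{e1}.
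\end{proof}

\subsection{Increment analysis}

For $s\in2^\bZ$ and $j\in\bZ$, consider the blocks
\[
 \Lambda_{s,j}=\big\{(r,y):s/2<r\le s,\ j\ell(s)\le y/r<(j+1)\ell(s)\big\}.
\]
They partition space-time. Write $\Delta_{s,j}=\Delta_{\Lambda_{s,j}}$ and
$d_{s,j}(u)=1+|u/\ell(s)-j|$, and set
\[
 \beta_t(s)=\begin{cases}s^{3/8}(t\wedge1)^{-1/4},&s\le1,\\
 s^{1/3}\,1_{\{s<2t\}},&s>1.\end{cases}
\]

\begin{lemma}\label{block}
For all $t>0$, the field $F(u)=R(t,u)$ satisfies
\begin{equation}\label{loc}
 \|\Delta_{s,j}F(u)\|_p\le C\beta_t(s)\,d_{s,j}(u)^{-4}
 \qquad\text{for all }s,j,u.
\end{equation}
\end{lemma}

\begin{proof}
Let $d=d_{s,j}(u)$. If $d\ge4$, then $|y-ru|\ge w(s)(d-2)/2\ge w(s)d/4$ on
$\Lambda_{s,j}$. Using Proposition \ref{far} for $d\ge4$ and \eqref{e1} for
$d<4$, we get $\|\Delta_{s,j}H(t,u)\|_p\le C\kappa(s)d^{-16}$. This settles the
case $s>1$, because the block then does not affect $U$, and does not affect
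$H(t,u)$ if $s\ge2t$.

Let $s\le1$. The Gaussian variable $\Delta_{s,j}U(u)$ has variance
$2\iint_{\Lambda_{s,j}}p_r(y-ru)^2\ud y\,\ud r\le Ce^{-cd^2}$. Hence
$\|\Delta_{s,j}R(t,u)\|_p\le Cd^{-16}$. Multiply the power $1/4$ of this bound
by the power $3/4$ of \eqref{e2}.
\end{proof}

The next lemma turns a pointwise bound into a bound with square root
cancellation.

\begin{lemma}\label{sum}
Let $I$ be a bounded interval. Let $\{F(u)\}_{u\in I}$ be a measurable family of
centered functionals of $\xi$, bounded in $L^p$, which satisfies \eqref{loc} for
some $t>0$. Then
\[
 \Big\|\int_IF(u)\,\ud u\Big\|_p^2\le C\big(t^{-3/8}\vee t^{1/6}\big)
 \int_I\|F(u)\|_p^{1/2}\,\ud u,
\]
where $C$ depends only on $p$ and on the constant in \eqref{loc}.
\end{lemma}

\begin{proof}
Interpolating between \eqref{loc} and $\|\Delta_{s,j}F(u)\|_p\le2\|F(u)\|_p$, we have
\[
 \|\Delta_{s,j}F(u)\|_p\le C\|F(u)\|_p^{1/4}\beta_t(s)^{3/4}d_{s,j}(u)^{-3}.
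\]
Since $\int_\bR d_{s,j}(u)^{-3}\ud u=\ell(s)$, the inequalities of Minkowski and
Cauchy--Schwarz give
\[
 \Big\|\Delta_{s,j}\int_IF(u)\,\ud u\Big\|_p^2
 \le C\beta_t(s)^{3/2}\ell(s)\int_I\|F(u)\|_p^{1/2}d_{s,j}(u)^{-3}\ud u .
\]
We insert this in \eqref{ES}. The sum $\sum_jd_{s,j}(u)^{-3}$ is bounded, and
\[
 \sum_{s\in2^\bZ}\beta_t(s)^{3/2}\ell(s)
 =(t\wedge1)^{-3/8}\sum_{s\le1}s^{1/16}+\sum_{1<s<2t}s^{1/6}
 \le C\big(t^{-3/8}\vee t^{1/6}\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{PY}
Estimate \eqref{estY} holds.
\end{proposition}

\begin{proof}
Put $\nu(t)=t^{-3/8}\vee t^{1/3}$. By \eqref{one},
$\|R(t,u)\|_p\le C\kappa(t)$. Lemmas \ref{block} and \ref{sum} give
\begin{equation}\label{Ra}
 \Big\|\int_IR(t,u)\,\ud u\Big\|_p^2\le C|I|\,\nu(t).
\end{equation}
For $t\le T$ and $T\ge1$, we have
\begin{equation}\label{tnu}
 t\nu(t)=t^{5/8}\vee t^{4/3}\le T^{4/3}(t/T)^{1/8}.
\end{equation}
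Thus $\|Y_N(t)\|_p^2\le CNT^{4/3}(t/T)^{1/8}$. This proves \eqref{estY} when
$t'>2t$, since then $t'<2\delta$.

Let $t'\le2t$. Since $\beta_t\le2\beta_{t'}$, the field $R(t',u)-R(t,u)$
satisfies \eqref{loc} with $t'$ in place of $t$. By \eqref{e3}, its $L^p$ norm
is at most $Ca(\delta)\le Ca(t)(\delta/t)^{1/4}$. Lemma \ref{sum} gives
\begin{equation}\label{Rb}
 \Big\|\int_I\big(R(t',u)-R(t,u)\big)\ud u\Big\|_p^2\le C|I|\,\nu(t)(\delta/t)^{1/8}.
\end{equation}
Now write $Y_N(t')-Y_N(t)$ as
\[
 \delta\int_0^{N/t'}\!R(t',u)\,\ud u+t\int_0^{N/t'}\!\big(R(t',u)-R(t,u)\big)\ud u
 -t\int_{N/t'}^{N/t}R(t,u)\,\ud u .
\]
By \eqref{Ra} and \eqref{Rb}, the squared norms of the three terms are at most
$CNt\nu(t)$ times $(\delta/t)^2$, $(\delta/t)^{1/8}$ and $\delta/t$,
respectively. We conclude by \eqref{tnu}.
\end{proof}

\subsection{H\"older estimates on bounded intervals}

In this subsection, constants may also depend on $T$ and $\alpha$. We refine
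the increment argument of \cite{BCW} by using one more cancellation. Write
$\sigma=s(t-s)/t$. From \eqref{mom} and \eqref{DH},
$\|\cD_t(u;s,y)\|_p\le Cp_\sigma(y-su)$. We also use \cite[Lemma 3.5]{BCW},
which states that for $s<t\le T$,
\begin{equation}\label{BCW}
 \|\cD_t(v;s,y)-\cD_t(u;s,y)\|_p\le C\,\frac{|t(u-v)|^\alpha}{(t-s)^{\alpha/2}}
 \big(p_{2\sigma}(y-su)+p_{2\sigma}(y-sv)\big).
\end{equation}
It follows from \eqref{DH}, \eqref{mom}, \eqref{two} and the bound
$|p_\sigma(z)-p_\sigma(z')|\le
C(|z-z'|/\sqrt\sigma)^\alpha(p_{2\sigma}(z)+p_{2\sigma}(z'))$.

\begin{proposition}\label{PX}
Estimate \eqref{estX} holds.
\end{proposition}

\begin{proof}
Let $0\le f\le1$ and $\int f\le L\le N/t$. For $c\in\{1,2\}$, the semigroup
property gives
\[
 \int_\bR\Big(\int_\bR f(v)p_{c\sigma}(y-sv)\,\ud v\Big)^2\ud y
 \le\frac Ls\wedge\frac{L^2}{\sqrt\sigma}.
\]
Put $\lambda(t)=1+\log_+(1/t)$. Splitting at $s=t/2$ and $s=L^{-2}$, we obtain,
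for $\theta\in\{0,\alpha\}$,
\begin{equation}\label{ker}
 \int_0^t(t-s)^{-\theta}\Big(\frac Ls\wedge\frac{L^2}{\sqrt\sigma}\Big)\ud s
 \le Ct^{-\theta}L\big(1+\log_+(tL^2)\big)\le Ct^{-\theta}L\,\lambda(t)\log N .
\end{equation}
By \eqref{CO}, for every interval $I$ with $|I|\le N/t$,
\begin{equation}\label{HI}
 \Big\|\int_I\big(H(t,u)-\bE[H(t,u)]\big)\ud u\Big\|_p^2\le C|I|\,\lambda(t)\log N .
\end{equation}
In particular $\|X_N(t)\|_p^2\le Ct\lambda(t)$, which proves \eqref{estX} when
$t'>2t$.

Let $t'\le2t$, $L=N/t'$ and $k=p_{\delta/(tt')}$. Define
$\Xi(u)=H(t',u)-(k*H(t,\cdot))(u)$. Then $S_N(t')-S_N(t)$ is obtained by
centering
\begin{multline*}
 \delta\int_0^LH(t',u)\,\ud u-t\int_L^{N/t}H(t,u)\,\ud u\\
 +t\int_\bR\big(k*1_{[0,L]}-1_{[0,L]}\big)(u)H(t,u)\,\ud u+t\int_0^L\Xi(u)\,\ud u .
\end{multline*}
By \eqref{HI}, the first two centered terms have squared norm at most
$C\delta\lambda(\delta)N\log N$. The third has norm at most $C\sqrt\delta$,
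because $\|k*1_{[0,L]}-1_{[0,L]}\|_{L^1}\le2\sqrt\delta/t$.

We estimate the last term by \eqref{CO}. For $t<s<t'$ we have
$D_{s,y}\Xi(u)=\cD_{t'}(u;s,y)$, so these values of $s$ contribute at most
$Ct^2\int_t^{t'}(L/s)\ud s\le CN\delta$. For $s<t$, put
\[
 \rho(u,v)=\frac{\oG(t',t'u;t,tv)\,\oZ(t,tv)}{\oZ(t',t'u)} .
\]
The Chapman--Kolmogorov relation gives, as in \cite{BCW},
\[
 \int k(u-v)\rho(u,v)\,\ud v=1,\qquad
 \cD_{t'}(u;s,y)=\int k(u-v)\rho(u,v)\,\cD_t(v;s,y)\,\ud v .
\]
Since also $\int k=1$, we obtain a product of two small factors:
\[
 D_{s,y}\Xi(u)=\int k(u-v)\big(\rho(u,v)-1\big)
 \big(\cD_t(v;s,y)-\cD_t(u;s,y)\big)\ud v .
\]
By \eqref{one}, \eqref{two} and \eqref{e3},
$\|\log\rho(u,v)\|_{4p}\le C(\delta^{1/4}+|t(u-v)|^{1/2})$. The same bound holds
for $\|\rho(u,v)-1\|_{2p}$, by \eqref{mom} and $|\rho-1|\le(1+\rho)|\log\rho|$.
Let $\tilde k(z)=k(z)(1+t|z|/\sqrt\delta)$, so that $\int\tilde k\le2$. Using
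\eqref{BCW}, we get
\[
 \Big\|D_{s,y}\int_0^L\Xi(u)\,\ud u\Big\|_p
 \le C\,\frac{\delta^{1/4+\alpha/2}}{(t-s)^{\alpha/2}}
 \int_\bR f(v)p_{2\sigma}(y-sv)\,\ud v,
\]
where $f=\frac14\big(2\cdot1_{[0,L]}+\tilde k*1_{[0,L]}\big)$ satisfies
$0\le f\le1$ and $\int f\le L$. By \eqref{ker}, the values $s<t$ contribute at
most
\[
 C\delta^{1/2+\alpha}\,t^{1-\alpha}\lambda(t)\,N\log N\le C\delta^{1/2+\alpha}N\log N .
\]
Dividing all the bounds by $N\log N$ completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{T2} and Corollary \ref{Cor}}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{dec}, the second component is $(V_N+Y_N)(T\,\cdot)/(N^{1/2}T^{2/3})$.
Estimates \eqref{estV} and \eqref{estY} show that it is tight. They also show
that the term containing $V_N$ tends to zero, because $T^{5/4}=o(T^{4/3})$. Put
\[
 n=NT^{-2/3},\qquad R_T(t,v)=T^{-1/3}R(Tt,T^{-1/3}v).
\]
Then $n\to\infty$, and it remains to find the finite-dimensional limits of
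\[
 \widehat Y(t):=\frac{Y_N(Tt)}{N^{1/2}T^{2/3}}=\frac t{\sqrt n}\int_0^{n/t}R_T(t,v)\,\ud v,
\]
jointly with $B_N$. From now on, $t$ and $t'$ range over a fixed finite subset
of $(0,1]$, and $T$ is so large that $Tt\ge1$. Then $\|R_T(t,v)\|_p\le C$. If $F$
satisfies \eqref{loc} at time $Tt$ and $F_T(v)=T^{-1/3}F(T^{-1/3}v)$, Lemma
\ref{sum} becomes
\begin{equation}\label{sumT}
 \Big\|\int_JF_T(v)\,\ud v\Big\|_p^2\le C\int_J\|F_T(v)\|_p^{1/2}\,\ud v .
\end{equation}

\smallskip\noindent{\em Step 1. Independent sectors.}
Fix $M\ge1$ and assume that $T\ge M$. The constants below do not depend on $M$.
For $i\in\bZ$, let
\[
 J_i=[iM,(i+1)M),\qquad\Sigma_i=\{(r,y):r>1,\ T^{1/3}y/r\in J_i\}.
\]
Define $\widetilde R_T(t,v)=\bE[R_T(t,v)|\cF(\Sigma_i)]$ for $v\in J_i$. By
\eqref{res} and Lemma \ref{block}, estimate \eqref{sumT} applies to $R_T$, to
$\widetilde R_T$ and to their difference.

Suppose that $v\in J_i$ is at distance $K\ge1$ from the boundary of $J_i$. Put
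$u=T^{-1/3}v$ and $s=TK^{-1/2}\in[1,T]$. We resample $\Sigma_i^c$ in two stages.
By \eqref{e1}, the part with $r\le s$ changes $R(Tt,u)$ by at most $Cs^{1/3}$ in
$L^2$. On the part with $s<r\le T$, we have
$|y-ru|\ge sKT^{-1/3}=K^{1/2}w(T)$. By Proposition \ref{far}, this part changes
$R(Tt,u)$ by at most $CT^{1/3}K^{-1/2}$. The noise after time $T$ plays no role.
Hence \eqref{res} gives
\[
 \|R_T(t,v)-\widetilde R_T(t,v)\|_2\le CK^{-1/6}.
\]
For $K<1$, this norm is at most $C$. By \eqref{sumT}, if $J$ is a union of
consecutive intervals $J_i$, then
\begin{equation}\label{sector}
 \Big\|\int_J\big(R_T(t,v)-\widetilde R_T(t,v)\big)\ud v\Big\|_2^2\le C|J|M^{-1/12}.
\end{equation}

Let $\zeta_i(t)=M^{-1/2}\int_{J_i}\widetilde R_T(t,v)\,\ud v$. The vectors
$(\zeta_i(t))_t$ are centered and independent, and they are independent of
$\cF_1$, hence of $B_N$. They have a common law, by shear invariance. Moreover,
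$\|\zeta_i(t)\|_4\le C$ by \eqref{sumT}. Set
\[
 \widetilde Y(t)=t\sqrt{M/n}\sum_{0\le i<\lfloor n/(Mt)\rfloor}\zeta_i(t).
\]
We apply \eqref{sector} to the complete intervals $J_i\subset[0,n/t]$, and
\eqref{sumT} to the remaining piece. This gives
\begin{equation}\label{approx}
 \|\widehat Y(t)-\widetilde Y(t)\|_2\le CM^{-1/24}+C\sqrt{M/n}.
\end{equation}

\smallskip\noindent{\em Step 2. The covariance.}
Note that $T^{-1/3}U(u)\to0$ in $L^2$, uniformly in $u$. By stationarity,
\eqref{Wu}, and the uniform integrability provided by \eqref{one}, the
covariance $\bE[R_T(t,v)R_T(t',v')]$ converges boundedly to $c(v-v')$, where
\[
 c(v)=2^{-2/3}\,\Cov\big(\fh(t,2^{-1/3}tv),\fh(t',0)\big).
\]
By \eqref{pos}, $c\ge0$. Therefore
\[
 \frac1M\,\bE\Big[\int_{J_0}R_T(t,v)\,\ud v\int_{J_0}R_T(t',v)\,\ud v\Big]
 \longrightarrow\Gamma_M(t,t'):=\int_\bR\Big(1-\frac{|v|}M\Big)_+c(v)\,\ud v .
\]
By \eqref{sumT}, $\Gamma_M\le C$. As $M\to\infty$, $\Gamma_M(t,t')$ increases to
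$\Gamma(t,t'):=\int c(v)\,\ud v$, which is thus finite. The product
$(t\wedge t')\Gamma(t,t')$ is the right side of \eqref{covY}. Using
\eqref{sector} with $J=J_0$, we obtain
\begin{equation}\label{covt}
 \limsup_{N\to\infty}\big|\bE[\widetilde Y(t)\widetilde Y(t')]
 -(t\wedge t')\Gamma_M(t,t')\big|\le CM^{-1/24}.
\end{equation}

\smallskip\noindent{\em Step 3. Conclusion.}
Consider a fixed linear combination $\Psi$ of the variables $\widetilde Y(t)$.
It is a sum of independent centered terms whose fourth moments add up to
$O(M/n)$. By Lyapunov's theorem,
$\bE e^{\mathrm i\Psi}-e^{-\bE[\Psi^2]/2}\to0$. Also, $\Psi$ is independent of
$B_N$, and $T^{-1/2}B_N(T\,\cdot)$ is a standard Brownian motion. We let
$N\to\infty$ and then $M\to\infty$. By \eqref{approx} and \eqref{covt}, the joint
characteristic functions of $T^{-1/2}B_N(T\,\cdot)$ and $\widehat Y$ converge to
those of $(B,\cY)$. Tightness gives the convergence in $C[0,1]^2$ and the
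continuity of $\cY$.

The formula for $\bE[\cY(t)^2]$ follows from the law of $\fh(t,\cdot)$. It is
positive because the covariance of $\cA_2$ is continuous, non-negative, and
positive at zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
We have $N^{1/2}T^{2/3}/\sqrt{NT\log N}=(T/(\log N)^3)^{1/6}$. Hence the
sufficiency in (i) follows from \eqref{coupling}, and (ii) and (iii) follow from
Theorem \ref{T2}.

For (iv), pass to a subsequence along which $NT^{-2/3}\to b\in[0,\infty)$. By
\eqref{Wu} and \eqref{one},
\[
 \frac{S_N(T)}{NT^{1/3}}\dto2^{-1/3}\big(\chi-\bE\chi\big),\qquad
 \chi=\int_0^1\cA_2(2^{-1/3}bx)\,\ud x .
\]
The properties of the covariance of $\cA_2$ used above show that $\chi$ has
positive variance. The Tracy--Widom law satisfies
$\bP(\cA_2(0)<-x)\le Ce^{-cx^3}$ for $x>0$. By Jensen's inequality and
stationarity, $\bE\exp(\theta\chi_-^3)\le\bE\exp(\theta\cA_2(0)_-^3)<\infty$ for
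small $\theta>0$. So $\chi$ is not Gaussian, and (iv) follows from the
convergence of types theorem.

Finally, suppose that $T/(\log N)^3$ does not tend to zero. Along some
subsequence, one of (ii), (iii) and (iv) applies. In the first case,
$T^{-1/2}X_N(T)$ has a Gaussian limit of variance greater than $2$. In the
second it is not tight. In the third it has no non-degenerate Gaussian limit.
This proves the necessity in (i).
\end{proof}

\appendix

\section{Auxiliary results}\label{SA}

\subsection{Weighted partition functions}

The continuum polymer was constructed in \cite{AKQ}. We give a short derivation
of the properties that we need. The martingale used for positivity comes from
the multiplicative chaos approach of \cite{QRV}. Fix $t>0$, and let $\mathbf E$
be the expectation with respect to the bridge law $\mathbf P$. For a bounded
Borel function $g$ with compact support, put $\cE(g)=\exp(\xi(g)-\frac12\|g\|_{L^2}^2)$.

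\begin{lemma}\label{poly}
For every bounded Borel function $f$ on $C[0,t]$, there is a unique
square-integrable functional $\cZ(f)$ of $\xi$ such that, for all $g$ as above,
\begin{equation}\label{Str}
 \bE\big[\cZ(f)\cE(g)\big]=\mathbf E\Big[f(\omega)\exp\int_0^tg(r,\omega_r)\,\ud r\Big].
\end{equation}
It has the following properties.
\begin{itemize}
\item[\rm(a)] $\cZ$ is linear, $\cZ(1)=\oZ(t,0)$, $\bE\,\cZ(f)=\mathbf Ef$, and
 $\cZ(f)\ge0$ a.s.\ if $f\ge0$.
\item[\rm(b)] If $f$ vanishes on every path whose graph meets the Borel set
 $\Lambda$, then $\cZ(f)$ is $\cF(\Lambda^c)$-measurable.
\item[\rm(c)] Let $\phi$ be continuous and piecewise linear, vanishing at $0$ and
 on $[t,\infty)$, and let $A=\{\int\phi'\ud\omega\ge\|\phi'\|_{L^2}^2\}$. Then
 $\cZ(1_A)\le\exp(-\frac12\|\phi'\|_{L^2}^2)\,\oZ(t,0)[\xi^\phi]$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
The variables $\cE(g)$ span a dense subspace of $L^2(\sigma(\xi))$, which gives
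uniqueness. Iterating \eqref{mild} expands $\oZ(t,0)$ in iterated It\^o
integrals over $0<r_1<\dots<r_n<t$. The $n$-th kernel is the joint density of
$(\omega_{r_1},\dots,\omega_{r_n})$ at $(y_1,\dots,y_n)$. Multiply this kernel by
$\mathbf E[f\,|\,\omega_{r_1}=y_1,\dots,\omega_{r_n}=y_n]$. Since $f$ is bounded,
the new series converges in $L^2$, and we call its sum $\cZ(f)$. Pairing it with
the chaos expansion of $\cE(g)$ gives \eqref{Str}.

(a) Only positivity needs a proof. Take an orthonormal basis $(e_i)$ of
$L^2((0,\infty)\times\bR)$ consisting of bounded functions with compact support.
Put $x_i=\int_0^te_i(r,\omega_r)\ud r$. Testing against
$\cE(\sum_{i\le n}c_ie_i)$ shows that
\[
 \bE\big[\cZ(f)\,\big|\,\xi(e_1),\dots,\xi(e_n)\big]
 =\mathbf E\Big[f(\omega)\exp\sum_{i\le n}\big(x_i\xi(e_i)-x_i^2/2\big)\Big].
\]
The right side is non-negative, and the left side converges to $\cZ(f)$.

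(b) The right side of \eqref{Str} does not change when $g$ is replaced by
$g1_{\Lambda^c}$. Since $\bE[\cE(g)|\cF(\Lambda^c)]=\cE(g1_{\Lambda^c})$, the
variable $\bE[\cZ(f)|\cF(\Lambda^c)]$ also satisfies \eqref{Str}.

(c) Let $f(\omega)=1_A(\omega+\phi)\exp(-\int\phi'\ud\omega-\frac12\|\phi'\|_{L^2}^2)$.
If $\omega+\phi\in A$, then $\int\phi'\ud\omega\ge0$. Hence
$0\le f\le\exp(-\frac12\|\phi'\|_{L^2}^2)$. Put $g_\phi(r,y)=g(r,y-\phi(r))$, so
that $\cE(g)[\xi^\phi]=\cE(g_\phi)$. By \eqref{Str} and the Cameron--Martin
theorem for the bridge,
\[
 \bE\big[\cZ(f)[\xi^\phi]\,\cE(g_\phi)\big]
 =\mathbf E\big[f(\omega)e^{\int g(r,\omega_r)\ud r}\big]
 =\mathbf E\big[1_A(\omega)e^{\int g_\phi(r,\omega_r)\ud r}\big].
\]
By uniqueness, $\cZ(1_A)=\cZ(f)[\xi^\phi]$. Now apply (a).
\end{proof}

\subsection{The Gaussian error}

\begin{lemma}\label{gauss}
Estimate \eqref{estV} holds.
\end{lemma}

\begin{proof}
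Since $V_N$ is Gaussian, we may take $p=2$. The process
$E(L)=\int_0^LU(u)\,\ud u-W_N(L)$ has stationary increments, by shear invariance.
It is the Wiener integral over $(0,1]\times\bR$ of
\[
 r^{-1}\big(p_r*1_{[0,rL]}\big)(y)-r^{-1}1_{\{r>N^{-2}\}}1_{[0,rL]}(y).
\]
By Young's inequality, $\|p_r*1_{[0,rL]}\|_{L^2}^2\le(rL)\wedge(r^{3/2}L^2)$. Also,
\[
 \|p_r*1_{[0,rL]}-1_{[0,rL]}\|_{L^2}^2\le\|p_r*1_{[0,rL]}-1_{[0,rL]}\|_{L^1}
 \le2\big((rL)\wedge\sqrt r\big).
\]
Using $1\wedge z\le z^{1/4}$, we obtain
\begin{align*}
 \bE[E(L)^2]&\le\int_0^{N^{-2}}\frac Lr(L\sqrt r)^{1/4}\ud r
 +2\int_{N^{-2}}^\infty\frac Lr(L\sqrt r)^{-1/4}\ud r\\
 &\le CN\big((L/N)^{5/4}+(L/N)^{3/4}\big).
\end{align*}
Since $V_N(t)=tE(N/t)$, this gives
$\|V_N(t)\|_2^2\le CN(t^{3/4}+t^{5/4})\le CNT^{5/4}(t/T)^{3/4}$, which covers the
case $t'>2t$. If $t'\le2t$, write
\[
 V_N(t')-V_N(t)=\delta E(N/t')-t\big(E(N/t)-E(N/t')\big).
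\]
As $1/t-1/t'\le\delta/t^2$, the squared norm is at most
\[
 CN\big(\delta^2t^{-5/4}+\delta^2t^{-3/4}+\delta^{5/4}t^{-1/2}+\delta^{3/4}t^{1/2}\big)
 \le CNT^{1/2}\delta^{3/4}.\qedhere
\]
\end{proof}

\end{document}
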